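\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\G}{\mathcal G}
\newcommand{\Df}{\mathcal D}
\newcommand{\Me}{\mathcal M_\varepsilon}
\newcommand{\s}{\mathbf s}
\newcommand{\ez}{\mathsf z}
\newcommand{\er}{\mathsf r}
\newcommand{\ek}{\mathsf k}
\newcommand{\ee}{\mathsf e}

\begin{document}

\title[Concentrated steady Euler flows under unbounded perturbations]
{Stability and instability of steady Euler flows with concentrated vorticity under unbounded perturbations}
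\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider steady Euler flows in a bounded planar domain whose vorticity is concentrated near a local minimum point of the Kirchhoff--Routh function. G.~Wang proved that one vortex, or two vortices of opposite signs, are stable in $L^p$ under bounded perturbations, and left the other cases open. We extend this theorem to all weak solutions that transport their vorticity and conserve energy, and to the norm of $L(\ln L)^{1/2}$. Our main result is that the extended theorem is sharp. At a nondegenerate minimum point, concentrated vortex patches are unstable in $L^p$, for $p>1$ close to $1$, as soon as two of them have the same sign. Unless the domain is a disk, they are also unstable in $L(\ln L)^\alpha$ for $\alpha<1/2$, whatever their signs. The unstable solutions have unbounded vorticity. They come from an iteration in which the vorticity is exactly transported at every stage.
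\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Two-dimensional Euler equation}
Let $D\subset\mathbb R^2$ be smooth, bounded and simply connected, and let $\G$ be the inverse of $-\Delta$ in $D$ with zero boundary values. The vorticity $\omega$ and the velocity $u$ of an ideal fluid in $D$ satisfy
\begin{equation}\label{euler}
\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=\nabla^\perp\G\omega,\qquad\nabla^\perp=(\partial_2,-\partial_1).
\end{equation}
We use the following notation.
\begin{itemize}
\item $\mathbb R^2$ is identified with $\mathbb C$, and $\partial=\frac12(\partial_1-i\partial_2)$;
\item $\|\cdot\|_p$ is the norm of $L^p(D)$, and $E(\omega)=\frac12\|u\|_2^2$ is the kinetic energy;
\item $N(x)=-\frac1{2\pi}\ln|x|$, and $G(x,y)=N(x-y)-h(x,y)$ is the Green function;
\item $\eta_\sigma$ is a standard radial mollifier supported in the disk $B_\sigma=B_\sigma(0)$;
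\item for $\alpha\ge0$, $L(\ln L)^\alpha$ is the Orlicz space on $D$ defined by the function $s\ln^\alpha(e+s)$, with the Luxemburg norm.
\end{itemize}

For bounded initial vorticity, \eqref{euler} has a unique solution \cite{Y}. This solution transports its vorticity and conserves energy. For unbounded vorticity we take these properties as a definition.

\begin{definition}\label{cons}
A function $\omega\in C([0,T];L^1)$ with $u=\nabla^\perp\G\omega\in C([0,T];L^2)$ is a \emph{conservative solution} if
\begin{itemize}
\item[(a)] $\frac d{dt}\int_Du\cdot v=\int_Du\otimes u:\nabla v$ for every smooth divergence-free $v$ tangent to $\partial D$;
\item[(b)] $\frac d{dt}\int_D\beta(\omega)\phi=\int_D\beta(\omega)u\cdot\nabla\phi$ for all bounded $\beta\in C(\mathbb R)$ and all $\phi\in C^\infty(\bar D)$;
\item[(c)] $E(\omega(t))$ is constant.
\end{itemize}
\end{definition}

By (b), $\omega(t)$ is a rearrangement of $\omega(0)$. Hence the conservative solutions with bounded data are exactly Yudovich's solutions. Every datum in $L^p$, $p>1$, has a global conservative solution, and (b) then says that the vorticity is carried by the measure-preserving flow of $u$. See \cite{DL} and \cite[Chapter 4]{Li}.

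\subsection{Steady Euler flows with concentrated vorticity}
We recall the setting of \cite{W}. Fix nonzero numbers $\kappa_1,\dots,\kappa_k$ and an isolated local minimum point $(\bar x_1,\dots,\bar x_k)$ of the Kirchhoff--Routh function
\[
W(x_1,\dots,x_k)=-\sum_{i<j}\kappa_i\kappa_jG(x_i,x_j)+\frac12\sum_i\kappa_i^2h(x_i,x_i).
\]
Take $\bar r$ so small that the closed disks $\overline{B_{\bar r}(\bar x_i)}$ are disjoint subsets of $D$, on whose product $W$ has no other minimum point. Let $\Pi^i_\varepsilon\ge0$ be radial, nonincreasing and supported in $\overline{B_\varepsilon}$, with $\Pi^i_\varepsilon\le C\varepsilon^{-2}$ and $\int\Pi^i_\varepsilon\to|\kappa_i|$ as $\varepsilon\to0$. Let $\mathcal K_\varepsilon$ consist of the sums $\sum_iw_i$, where $w_i$ is a rearrangement of $\operatorname{sgn}(\kappa_i)\Pi^i_\varepsilon$ supported in $\overline{B_{\bar r}(\bar x_i)}$. Denote by $\Me$ the set of maximizers of $E$ on $\mathcal K_\varepsilon$.

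For small $\varepsilon$, $\Me$ is a nonempty set of steady solutions, and their $i$-th components shrink to $\bar x_i$ as $\varepsilon\to0$. See \cite[Theorem 1.5]{W} and the earlier works \cite{EM,T}. The main theorem of \cite{W} is the following.

\begin{theoremA}[{\cite[Theorem 1.6]{W}}]
Let $1<p<\infty$. If $k=1$, or $k=2$ and $\kappa_1\kappa_2<0$, then for small $\varepsilon$ the set $\Me$ is stable in $L^p$ among solutions with bounded vorticity.
\end{theoremA}

The hypothesis means that no two of the $\kappa_i$ have the same sign. The case of more vortices is raised as an open question in \cite{W}.

\subsection{Stability and instability results}

\begin{definition}\label{stab}
Let $X$ be a normed space of functions on $D$. We call $\Me$ \emph{stable in $X$} if for every $\epsilon>0$ there is $\delta>0$ such that every conservative solution, on any interval $[0,T]$, satisfies
\[
\dist_X(\omega(0),\Me)<\delta\quad\Longrightarrow\quad\sup_t\dist_X(\omega(t),\Me)<\epsilon.
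\]
\end{definition}

Our first result removes the boundedness assumption from Theorem A and allows weaker norms.

\begin{theorem}[Stability]\label{thmS}
Suppose $k=1$, or $k=2$ and $\kappa_1\kappa_2<0$. For small $\varepsilon$, the set $\Me$ is stable in $L^p$ for all $1<p<\infty$, and in $L(\ln L)^\alpha$ for all $\alpha\ge1/2$.
\end{theorem}

Our main result shows that neither the sign condition nor the exponent $1/2$ can be relaxed.

\begin{theorem}[Instability]\label{thmI}
There is an absolute constant $p_0>1$ with the following property. Let $\Pi^i_\varepsilon=\frac{|\kappa_i|}{\pi\varepsilon^2}\mathbf 1_{B_\varepsilon}$, and let the minimum point $(\bar x_1,\dots,\bar x_k)$ be nondegenerate. Assume one of the following:
\begin{itemize}
\item[(i)] two of the $\kappa_i$ have the same sign, and $X=L^p$ with $1<p<p_0$;
\item[(ii)] $D$ is not a disk, and $X=L(\ln L)^\alpha$ with $0\le\alpha<1/2$.
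\end{itemize}
Then for all small $\varepsilon$ and every $\bar\omega\in\Me$ there are conservative solutions $\omega^n\in C([0,T_n];L^{p_0})$ such that
\[
\|\omega^n(0)-\bar\omega\|_X\to0,\qquad\inf_n\dist_{L^1}(\omega^n(T_n),\Me)>0.
\]
\end{theorem}

Thus, for vortex patches at a nondegenerate minimum point and $1<p<p_0$, \emph{the set $\Me$ is stable in $L^p$ if and only if $k=1$, or $k=2$ and $\kappa_1\kappa_2<0$}. Outside the disk, it is stable in $L(\ln L)^\alpha$ if and only if the same condition holds and $\alpha\ge1/2$.

\begin{remark}
Case (i) occurs for any circulations of which two have the same sign. Join $k$ disjoint disks in a row by thin channels. As the channels shrink, $W$ converges locally in $C^2$ to the Kirchhoff--Routh function of the union of the disks, for which the centers form a nondegenerate minimum point.
\end{remark}

\begin{remark}\label{disk}
In a disk, rotation invariance excludes isolated minimum points when $k\ge2$. So $D$ is not a disk in case (i) either. In case (ii) the disk is a true exception, because conservation of angular momentum makes the centered circular patch stable in $L^1$; see \cite{MP,WP}.
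\end{remark}

Theorem \ref{thmS} is a short consequence of the variational results of \cite{W} and Burton's argument \cite{B}. The work lies in Theorem \ref{thmI}. If two vortices have the same sign, energy is gained by moving vorticity from one of them to the other. This gain can be spent on moving further vorticity into a thin ring elsewhere. We obtain in this way a curve of steady flows through $\bar\omega$, all with the same energy and the same distribution of vorticity. To travel along it, we cut the vorticity into small tiles and carry them over one at a time. This takes a weak force, which we then replace by the action of infinitely many small vortices.

We now compare these results with earlier work. For patches, Theorem A goes back to Cao and Wang \cite{CW1,CW2}. Wang and Zuo \cite{WZ} obtained stable pairs of opposite signs without assuming that the minimum point is isolated. Recently Cao and Wang \cite{CW3} proved persistence for all time of nearly radial concentrated vortices, again for one vortex or two of opposite signs. For general signs, linear stability of concentrated patches is studied in \cite{LWZ}, and confinement for long but finite times in \cite{M}.

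The iteration that removes the force is of convex integration type \cite{DS}. The idea of cancelling an error with a small fast vortex dipole, while keeping the vorticity in $L^p$ for some $p>1$, is due to Bru\`e, Colombo and Kumar \cite{BCK}. The temporal corrector is modelled on \cite{BV}. The new point here is that (b) and (c) of Definition \ref{cons} are preserved. This matters, since these are the properties on which Theorem \ref{thmS} rests. Nonunique solutions satisfying (b) were recently constructed in the plane by a different method, in \cite{HQSZ} and in independent work of Choi discussed there.

We do not settle the question of \cite{W} in its original form: our unstable solutions are unbounded, and the stability of vortices of the same sign under \emph{bounded} perturbations remains open. We also do not treat $p\ge p_0$, or instability for profiles other than patches. The number $p_0-1$ given by the proof is small, and we do not compute it.

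Section 2 collects known lemmas, and Section 3 proves Theorem \ref{thmS}. In Section 4 we show how to pass from approximate solutions to conservative ones. Section 5 constructs the curve of steady flows, and Section 6 proves Theorem \ref{thmI}.

\section{Preliminaries}

In the first two lemmas, $X$ is one of the spaces in Theorem \ref{thmS}.

\begin{lemma}\label{rearr}
Let $f,g\in X$, and let $\tilde f$ be a rearrangement of $f$. Then $g$ has a rearrangement $\tilde g$ with $\|\tilde f-\tilde g\|_X\le\|f-g\|_X$.
\end{lemma}

\begin{proof}
Let $f^\downarrow,g^\downarrow$ be the nonincreasing rearrangements on $(0,|D|)$. By Ryff's theorem \cite[Chapter 2, \S7]{BS}, $\tilde f=f^\downarrow\circ S$ for a measure-preserving map $S$. Take $\tilde g=g^\downarrow\circ S$, and use the inequality $\int J(f^\downarrow-g^\downarrow)\le\int J(f-g)$ for convex $J\ge0$ with $J(0)=0$; see \cite[\S3.5]{LL}.
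\end{proof}

\begin{lemma}\label{trud}
For all $f\in X$ we have $\|f\|_1+E(f)^{1/2}\le C\|f\|_X$.
\end{lemma}

\begin{proof}
The embedding $L(\ln L)^{1/2}\subset H^{-1}$ is the dual form of Trudinger's inequality \cite{Tr}.
\end{proof}

\begin{lemma}\label{wang}
Suppose $k=1$, or $k=2$ and $\kappa_1\kappa_2<0$, and let $\varepsilon$ be small. Let $\mathcal R$ be the rearrangement class in $D$ that contains $\Me$, and let $E_0$ be the value of $E$ on $\Me$. There is $\tau>0$ such that, if $w_n\in\mathcal R$, $\dist_{L^1}(w_n,\Me)\le\tau$ and $E(w_n)\to E_0$, then $\dist_{L^1}(w_n,\Me)\to0$.
\end{lemma}

\begin{proof}
For the $L^2$ distance, this is Lemma 3.11 of \cite{W} combined with Propositions 4.2, 4.5, 5.2 and 5.5 there. Since $\mathcal R$ is bounded in $L^\infty$, the $L^1$ distance may be used instead.
\end{proof}

Let $\mathcal T$ be the space of real functions in $W^{2,4}(D)$ that vanish on $\partial D$, and let $\|\cdot\|_*$ be the norm of its dual. For $R\in L^{4/3}(D;\mathbb C)$ define $[R]\in\mathcal T^*$ by
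\[
[R](\phi)=\re\int_DR\,\partial^2\phi\,dx.
\]

\begin{lemma}\label{korn}
\begin{itemize}
\item[(i)] Let $V$ be a bounded Lipschitz domain. For real $\phi\in W^{2,4}(V)$ there is $P\in\operatorname{span}\{1,x^1,x^2,|x|^2\}$ with $\|\phi-P\|_{W^{2,4}(V)}\le C_V\|\partial^2\phi\|_{L^4(V)}$.
\item[(ii)] If $D$ is not a disk, then $\|\phi\|_{W^{2,4}}\le C\|\partial^2\phi\|_4$ on $\mathcal T$. Every $\mathcal L\in\mathcal T^*$ equals $[R]$ for some $R$ with $\|R\|_{4/3}\le C\|\mathcal L\|_*$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is Korn's inequality for the field $\nabla^\perp\phi$; see \cite{AD}. If $D$ is not a disk, no nonzero $P$ vanishes on $\partial D$. Hence $P$ is controlled by its trace, which is the trace of $P-\phi$. The last assertion follows from the Hahn--Banach theorem.
\end{proof}

\section{Proof of Theorem \ref{thmS}}

Let $\omega^n$ be conservative solutions, and suppose $\delta_n=\|\omega^n(0)-\bar\omega_n\|_X\to0$ with $\bar\omega_n\in\Me$. By Lemma \ref{rearr}, for each $t$ there is $w^n_t\in\mathcal R$ with $\|\omega^n(t)-w^n_t\|_X\le\delta_n$. Since $E^{1/2}$ is a norm and energy is conserved, Lemma \ref{trud} gives
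\[
|E(w^n_t)^{1/2}-E_0^{1/2}|\le C\delta_n\quad\text{for all }t.
\]
If $\dist_{L^1}(\omega^n(t_n),\Me)=\tau/2$ for infinitely many $n$, the functions $w^n_{t_n}$ contradict Lemma \ref{wang}. By continuity in time, this distance therefore stays below $\tau/2$ when $n$ is large. A second application of Lemma \ref{wang} gives $\sup_t\dist_{L^1}(w^n_t,\Me)\to0$. On bounded subsets of $L^\infty$, convergence in $L^1$ implies convergence in $X$. Hence $\sup_t\dist_X(\omega^n(t),\Me)\to0$. \qed

\section{A general existence criterion}

In this section $D$ is not a disk and $T\ge1$. No constant depends on $T$.

\subsection{Approximate solutions}
Let $\Psi(t,x)$ vanish on $\partial D$, and put $u=\nabla^\perp\Psi$ and $\omega=-\Delta\Psi$. The \emph{defect} of $\Psi$ at time $t$ is the functional on $\mathcal T$ given by
\begin{equation}\label{defect}
\Df[\Psi](\phi)=-\int_D\big(\partial_t\Psi\,\Delta\phi+u\otimes u:\nabla\nabla^\perp\phi\big)=\int_D(\partial_t\omega\,\phi-\omega\,u\cdot\nabla\phi).
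\end{equation}
It vanishes exactly when Definition \ref{cons}(a) holds. The first expression gives
\begin{equation}\label{pert}
\|\Df[\Psi+\varphi]-\Df[\Psi]\|_*\le C\big\||\partial_t\varphi|+|\nabla\Psi||\nabla\varphi|+|\nabla\varphi|^2\big\|_{4/3}.
\end{equation}
Radial flows are steady. So if $\varphi=\sum_j\varphi_j$, where each $\varphi_j(t)$ is radial about some point and compactly supported in $D$, then $|\nabla\varphi|^2$ may be replaced in \eqref{pert} by $\sum_{i\ne j}|\nabla\varphi_i||\nabla\varphi_j|$.

\begin{definition}\label{approx}
A \emph{configuration of complexity $L$} is a triple $(b,w,\Psi)$ of functions on $[0,T]\times\bar D$ such that
\begin{itemize}
\item[(A1)] the $C^3$ norms of $b$ and $\Psi$ in $(t,x)$ and the supremum of $|w|$ are at most $L$, $b=\Psi=0$ on $\partial D$, and $|b|+|\nabla b|\ge1/L$;
\item[(A2)] $\partial_tb+\nabla^\perp\Psi\cdot\nabla b=0$ on $\{b=0\}$, and $w$ is locally constant on $\{b\ne0\}$.
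\end{itemize}
It is an \emph{approximate solution of complexity $L$} if, in addition, for each $t$ a \emph{stress} $R(t)$ is given with $\Df[\Psi]=[R(t)]$ and $\|R(t)\|_{4/3}\le L$.
\end{definition}

The set $\{b(t)=0\}$ consists of disjoint closed curves $\Sigma(t)$, called \emph{contours}; one of them is $\partial D$. The components $c(t)$ of $\{b(t)\ne0\}$ are called \emph{cells}. By (A2), $w$ is exactly transported by $\nabla^\perp\Psi$. Define the \emph{excess vorticity} $\zeta=-\Delta\Psi-w$ and the circulations $\Gamma_\Sigma(t)=\oint_{\Sigma(t)}\nabla\Psi\cdot\nabla b/|\nabla b|\,ds$. An approximate solution has four errors:
\[
\ez=\sum_c\sup_t\int_{c(t)}|\zeta|,\qquad\er=\sum_c\sup_t\Big(\int_{c(t)}|R|\Big)^{1/2},
\]
\[
\ek=\sum_\Sigma\osc_t\Gamma_\Sigma,\qquad\ee=\osc_t\tfrac12\|\nabla\Psi\|_2^2.
\]
The purpose of this section is the following theorem.

\begin{theorem}\label{crit}
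There are absolute constants $K>1$ and $p_1\in(1,2)$, and constants $C,L_0$ depending on $D$, with the following property. For every approximate solution of complexity $L\ge L_0$ there is a conservative solution $\omega=w+f+g\in C([0,T];L^{p_1})$ such that, at all times,
\[
\|f\|_1\le C\Big(\ez+\er+\ek+\sqrt{\ee/\ln L}+\frac1L\Big),\qquad\|f\|_\infty\le2L^K,\qquad\|g\|_{p_1}\le CL^{-1/8}.
\]
\end{theorem}

From now on, a constant $C$ \emph{in an exponent} is absolute. Other constants are absorbed by taking $L_0$ large. For small numbers we write $x\ggg y$ if $y=x^n$, where $n$ is a large absolute integer chosen after all earlier exponents. Thus every scale below is a fixed power of $L$.

We record some consequences of (A1). Let $1/L\ggg\theta$. At a maximum point of $|b|$ in a cell we have $|b|\ge1/L$, so there are at most $L^C$ cells and contours. Since $b$ has no critical points where $|b|<1/L$, the set $\{|b|\le2\theta\}$ is a disjoint union of collars around the contours, of total area at most $L^C\theta$. In particular $c\cap\{|b|\ge\theta/2\}$ is connected. Covering it by grid squares of side $\theta/(100L)$ gives:
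\begin{itemize}
\item[(P)] any two points of $c\cap\{|b|\ge\theta/2\}$ are joined by a chain of at most $\theta^{-C}$ such squares, all contained in $c\cap\{|b|>\theta/3\}$.
\end{itemize}
We fix a cutoff $\chi=\chi_0(b/\theta)\in[0,1]$, equal to $0$ where $|b|\le\theta$ and to $1$ where $|b|\ge2\theta$. Then $\int_c\chi\ge L^{-C}$ for each cell. Changing $\zeta$ or $R$ by at most $a$ in $L^1$ changes $\ez$ by at most $L^Ca$ and $\er$ by at most $L^C\sqrt a$.

\subsection{Inserting small vortices}
For $\rho\ll\sigma$ let $\delta_\rho=(\pi\rho^2)^{-1}\mathbf 1_{B_\rho}*\eta_{\rho^2}$ and
\[
N_0=N*(\delta_\rho-\eta_\sigma).
\]
This is the stream function of a small core surrounded by a halo of the opposite circulation. It is radial and supported in $B_\sigma$, and
\begin{equation}\label{N0}
|\nabla N_0(x)|\le C\min(|x|^{-1},\rho^{-1}),\qquad\|\nabla N_0\|_{4/3}\le C\sigma^{1/2}.
\end{equation}

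\begin{lemma}\label{insert}
Let $(b,w,\Psi)$ be a configuration of large complexity $M$. Let $z_1(t),\dots,z_n(t)$ be curves in $D$ and $\Gamma_1,\dots,\Gamma_n$ real numbers. Suppose that $n$, $|\Gamma_j|$, $1/\sigma$, $\|z_j\|_{C^4}$ and $1/|z_i-z_j|$ are at most $M$, and that $|b|\ge1/M$ on $B_{2\sigma}(z_j)$. Let $1/M\ggg\rho$ and $\varphi=\sum_j\Gamma_jN_0(x-z_j)$.

Then there is a configuration $(b',w',\Psi')$ of complexity $\rho^{-C}$, whose contours are the old ones and the circles $\partial B_\rho(z_j)$, with
\[
w'=w+\sum_j\frac{\Gamma_j}{\pi\rho^2}\mathbf 1_{B_\rho(z_j)}.
\]
The old circulations are unchanged, the new ones are constant in time, and
\begin{equation}\label{ins}
\|\Df[\Psi']-\Df[\Psi+\varphi]\|_*+\big|\|\nabla\Psi'\|_2^2-\|\nabla(\Psi+\varphi)\|_2^2\big|+\Big\|\zeta'-\zeta+\sum_j\Gamma_j\eta_\sigma(\cdot-z_j)\Big\|_1\le\rho^{1/3}.
\end{equation}
\end{lemma}

\begin{proof}
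On $B_{3\rho}(z_j)$ the function $f_j=\Psi+\varphi-\Gamma_jN_0(x-z_j)$ has $C^3$ norm at most $M^C$. Let $l_j$ be the affine function of $x$ with $l_j(z_j)=f_j(z_j)$ and $\nabla^\perp l_j=\dot z_j$. Let $\chi_1\in C_c^\infty(B_3)$ equal $1$ on $B_2$, and set
\[
\Psi'=\Psi+\varphi-\sum_j\pi_j,\qquad\pi_j=\chi_1\Big(\frac{x-z_j}\rho\Big)(f_j-l_j).
\]
On $B_{2\rho}(z_j)$ the new velocity is $\dot z_j$ plus a fixed circular flow around $z_j$. So $\partial B_\rho(z_j)$ moves with the fluid and has constant circulation. Near the old contours, $\Psi'=\Psi$. We obtain $b'$ by multiplying $b$ by the functions $\beta(|x-z_j|/\rho)$, where $\beta=-1$ near $0$, $\beta=1$ on $[2,\infty)$, and the only zero of $\beta$ is a simple one at $1$.

We have $|\nabla\pi_j|+|\partial_t\pi_j|+\rho|\nabla^2\pi_j|\le M^C$ on a set of area $C\rho^2$, and $|\nabla\varphi|\le M^C/\rho$. Moreover $\|\delta_\rho-(\pi\rho^2)^{-1}\mathbf 1_{B_\rho}\|_1\le C\rho$. By \eqref{pert}, the left side of \eqref{ins} is at most $M^C\rho^{1/2}$.
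\end{proof}

If the new configuration is given a stress with $\|R'\|_{4/3}\le M$, then \eqref{ins} and H\"older's inequality show that the new disks contribute at most $\rho^{1/5}$ to $\ez'$ and $\er'$. We may therefore ignore them when estimating these errors.

In each of the next three lemmas we start from an approximate solution of complexity $L\ge L_0$ and construct one of complexity $L^C$, marked by primes.

\subsection{Correcting the circulations}

\begin{lemma}\label{step1}
One can achieve $w'=w$ and
\[
\ek'\le\frac1L,\qquad\ez'\le\ez+C\ek+\frac1L,\qquad\er'\le\er+\frac1L,\qquad\ee'\le\ee+\frac1L.
\]
\end{lemma}

\begin{proof}
For each contour, the function $(\Gamma_\Sigma(0)-\Gamma_\Sigma(t))/\oint_{\Sigma(t)}|\nabla b|\,ds$ has Lipschitz constant at most $L^C$. Let $m_\Sigma(t)$ be its mollification at scale $\theta$. Fix $\beta\in C_c^\infty(-1,1)$ with $\beta(0)=0$ and $\beta'(0)=1$. On the collar of $\Sigma$, add to $\Psi$ the thin jet
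\[
\varphi_\Sigma=m_\Sigma(t)\,\theta\,\beta(b/\theta).
\]
It vanishes on $\Sigma$, so (A2) is preserved. The new circulation is $\Gamma_\Sigma(0)+O(L^C\theta)$. By the coarea formula,
\[
\|\Delta\varphi_\Sigma\|_1\le|m_\Sigma|\,\|\beta''\|_{L^1}\oint_\Sigma|\nabla b|\,ds+L^C\theta\le C\osc\Gamma_\Sigma+L^C\theta.
\]
Finally, $|\nabla\varphi_\Sigma|+|\partial_t\varphi_\Sigma|\le L^C$ on a set of area at most $L^C\theta$. So the energy and the defect change by at most $L^C\theta^{3/4}$. Lemma \ref{korn}(ii) provides the corresponding change of the stress.
\end{proof}

\subsection{Removing the excess vorticity}
We insert many weak vortices whose halos cancel $\zeta$.

\begin{lemma}\label{step2}
One can achieve $\|w'-w\|_1\le3\ez+1/L$ and
\[
\ez'\le2\ek+\frac1L,\qquad\ek'=\ek,\qquad\er'\le\er+\frac1L,\qquad\ee'\le\ee+\frac1L.
\]
\end{lemma}

\begin{proof}
Choose $1/L\ggg\theta\ggg\sigma\ggg\tau\ggg s\ggg\rho$, and put $\Gamma=s^2/\theta$. For each cell let $M_c^\pm$ be the number
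\[
\sup_t\int_{c(t)}|\zeta|+\Big(\int_{c(0)}\zeta(0)\Big)_\pm,
\]
rounded up to a multiple of $\Gamma$. On $c(t)$ define $\mu^\pm=\chi\zeta_\pm+\beta_c^\pm(t)\chi$, where $\beta_c^\pm\ge0$ is chosen so that $\int_c\mu^\pm=M_c^\pm$. These functions are bounded by $L^C$ and have Lipschitz constants at most $\theta^{-C}$ in $(t,x)$. The area of a cell is constant, so the oscillation of $\int_c\zeta$ is at most the sum of $\osc\Gamma_\Sigma$ over the contours bounding $c$. It follows that
\begin{equation}\label{mu}
\sum_c\sup_t\int_c|\zeta-\mu^++\mu^-|\le2\ek+L^C\theta.
\end{equation}

We represent $\mu^\pm$ in the cell $c$ by $M_c^\pm/\Gamma$ particles of strength $\pm\Gamma$. Divide $[0,T]$ by times $t_m$ into intervals of length comparable to $\tau$, and divide the plane into squares $Q$ of side $\tau$. At time $t_m$ the particles occupy distinct sites of $s\mathbb Z^2$. The number of each sign in $Q$ is $\Gamma^{-1}\int_Q\mu^\pm(t_m)$, rounded up or down so that the total in each cell is correct. Since $\Gamma/s^2=1/\theta$, most sites of each square are vacant.

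Between $t_m$ and $t_{m+1}$, at most $\theta^{-C}\tau/\Gamma+C\tau^{-2}\le\theta^{-C}\tau/\Gamma$ particles have to change squares, each within its own cell. Move them to vacant sites one after another. By (P), each can follow a polygonal path in $c\cap\{|b|>\theta/4\}$ with at most $\theta^{-C}$ segments. We let the path run midway between lattice rows and columns, so that it stays at distance at least $s/2$ from the other particles. Give each segment the same duration, and stop smoothly at the corners. The resulting curves satisfy
\begin{equation}\label{gas}
|z_i-z_j|\ge s/2,\qquad\|z_j\|_{C^4}\le s^{-C},\qquad\Gamma\sum_j|\dot z_j|\le\theta^{-C}.
\end{equation}
Let $\Gamma_j=\pm\Gamma$ be their strengths. Comparing masses square by square gives
\begin{equation}\label{halo}
\Big\|\sum_j\Gamma_j\eta_\sigma(\cdot-z_j)-(\mu^+-\mu^-)\Big\|_1\le\theta^{-C}\Big(\sigma+\frac\tau\sigma\Big)+\frac{C\Gamma}{\tau^2}\le\theta^{-C}\sigma.
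\end{equation}

Apply Lemma \ref{insert}. The bound for $w'-w$ follows from the choice of $M_c^\pm$. The bound for $\ez'$ follows from \eqref{ins}, \eqref{mu} and \eqref{halo}. Write $\varphi_j=\Gamma_jN_0(x-z_j)$. By \eqref{N0} and \eqref{gas},
\[
\|\partial_t\varphi\|_{4/3}+\||\nabla\Psi||\nabla\varphi|\|_{4/3}\le\theta^{-C}\sigma^{1/2},
\]
\[
\sum_{i\ne j}\||\nabla\varphi_i||\nabla\varphi_j|\|_{4/3}\le C\Gamma^2\sum_{0<|z_i-z_j|<2\sigma}|z_i-z_j|^{-1/2}\le\theta^{-C}\sigma^{3/2}.
\]
By the remark after \eqref{pert}, the defect changes by at most $\theta^{-C}\sigma^{1/2}$. The energy changes by at most the same amount, apart from the constant $\frac12\sum_j\|\nabla\varphi_j\|_2^2$. Lemma \ref{korn}(ii) completes the proof.
\end{proof}

\subsection{Removing the stress}
We insert one fast dipole in each cell. Its path is chosen to cancel the stress on average. The size of one dipole is varied to keep the energy constant.

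\begin{lemma}\label{step3}
One can achieve $\|w'-w\|_1\le C(\er+\sqrt{\ee/\ln L})+1/L$ and
\[
\er'\le\frac1L,\qquad\ee'\le\frac1L,\qquad\ez'\le\ez+\frac1L,\qquad\ek'\le\ek+\frac1L.
\]
\end{lemma}

\begin{proof}
Choose $1/L\ggg\theta\ggg\nu\ggg r\ggg\sigma\ggg\tau\ggg s\ggg d_0\ggg\rho$. Let $\er_c$ be the contribution of the cell $c$ to $\er$.

\emph{Step 1: smoothing the stress.}
By (A1), the defect is Lipschitz in time with constant $L^C$, and $|\Df[\Psi](\phi)|\le L^C\|\nabla\phi\|_1$. Fix a time and $\phi\in\mathcal T$ of norm one, and let $\tilde\phi=\phi+\chi(\phi*\eta_\nu-\phi)$. Then
\[
\|\nabla(\tilde\phi-\phi)\|_4+\|\partial^2\tilde\phi-(1-\chi)\partial^2\phi-\chi\,(\partial^2\phi*\eta_\nu)\|_4\le\theta^{-C}\nu.
\]
Testing $\Df[\Psi]=[R]$ with $\tilde\phi$ shows that $\Df[\Psi]$ is within $\theta^{-C}\nu$ of $[(\chi R)*\eta_\nu]+[(1-\chi)R]$. Use this at times spaced about $\nu$ apart, and combine the results by a smooth partition of unity in time. We obtain
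\begin{equation}\label{split}
\|\Df[\Psi]-[R^1]-[R^2]\|_*\le\theta^{-C}\nu,\qquad\|R^2\|_{4/3}\le L,\qquad\|R^2\|_1\le L^C\theta^{1/4}.
\end{equation}
Here $R^1$ is smooth, its derivatives are bounded by powers of $1/\nu$, it is supported in $\{|b|\ge\theta/2\}$, and $\int_c|R^1|\le\er_c^2$.

\emph{Step 2: the defect of a dipole.}
Let $0<\gamma\le L^C$. Let $d(t)\in[d_0^2,d_0]$ satisfy $|\dot d|\le\theta^{-C}d$. Let $y(t)$ move with speed $\gamma/(2\pi d)$ along a path of curvature at most $C/r$, with unit tangent $e(t)\in\mathbb C$. Put
\[
q=i\,d\,e,\qquad z_\pm=y\pm q/2,\qquad\varphi=\gamma N_0(x-z_+)-\gamma N_0(x-z_-).
\]
Then $|\dot q|\le r^{-C}$. We claim that
\begin{equation}\label{dipole}
\Big\|\Df[\varphi]-\Big[-\frac{i\gamma^2}\pi e^2\eta_\sigma(\cdot-y)\Big]\Big\|_*\le r^{-C}\sigma^{1/2}.
\end{equation}

Write $-\Delta\varphi=\omega^\rho-\omega^\sigma$, where $\omega^\rho$ consists of the two cores and $\omega^\sigma$ of the two halos. We use the second expression in \eqref{defect}, with $\phi$ of norm one. Note that $\nabla\phi$ is bounded in $C^{1/2}$. Both $\omega^\sigma$ and $\nabla N*\omega^\sigma$ are $O(d_0\sigma^{-C})$, and so are the quadratic terms that involve $\omega^\sigma$. The self-interaction of each core vanishes. Since $\nabla^\perp N(x)=ix/(2\pi|x|^2)$, each core induces the velocity $\dot y$ at the center of the other. Hence the mutual interaction contributes
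\[
-\gamma\dot y\cdot(\nabla\phi(z_+)-\nabla\phi(z_-))+O(\rho^{1/3}).
\]
With $\phi_\sigma=\phi*\eta_\sigma$, the time derivatives are
\begin{align*}
\int\partial_t\omega^\rho\,\phi&=\gamma\dot y\cdot(\nabla\phi(z_+)-\nabla\phi(z_-))+\frac\gamma2\dot q\cdot(\nabla\phi(z_+)+\nabla\phi(z_-))+O(\rho^{1/3}),\\
\int\partial_t\omega^\sigma\,\phi&=\gamma\nabla^2\phi_\sigma(y)(\dot y,q)+\frac\gamma2\dot q\cdot(\nabla\phi_\sigma(z_+)+\nabla\phi_\sigma(z_-))+O(d_0\sigma^{-C}).
\end{align*}
The terms containing $\dot q$ differ by at most $r^{-C}\sigma^{1/2}$. Since
\[
\gamma\nabla^2\phi_\sigma(y)(\dot y,q)=\frac{\gamma^2}{2\pi}\nabla^2\phi_\sigma(y)(e,ie)=\frac{\gamma^2}\pi\re\big(ie^2\partial^2\phi_\sigma(y)\big),
\]
we obtain \eqref{dipole}.

The energy of the dipole is $\gamma^2(N_1(0)-N_1(q))$, where $N_1=N_0*(\delta_\rho-\eta_\sigma)$. Outside $B_{3\rho}$, the function $N_1-N$ has gradient at most $C/\sigma$. Therefore
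\begin{equation}\label{dipE}
\tfrac12\|\nabla\varphi\|_2^2=\frac{\gamma^2}{2\pi}\ln d(t)+\text{const}+O(d_0\sigma^{-C}).
\end{equation}

\emph{Step 3: the paths.}
Fix an elongated ellipse centered at the origin. The arclength mean of $e^2$ over it has modulus $c_*>0$. Let $\mathcal E_0,\dots,\mathcal E_3$ be copies of it, scaled by $r$ and rotated so that the mean of $ie^2$ over $\mathcal E_m$ is $c_*i^m$.

For each cell put $\gamma_c=(2\pi/c_*)^{1/2}\er_c+\theta$ and $d_c=d_0$, with one exception. In one chosen cell, add $\sqrt{\ee/\ln L}$ to $\gamma_c$ and put
\begin{equation}\label{dt}
d_c(t)=d_0\exp\big(-2\pi\gamma_c^{-2}(\tilde E(t)-\min\tilde E)\big)\in[L^{-2\pi}d_0,d_0],
\end{equation}
where $\tilde E$ is the mollification of $\frac12\|\nabla\Psi(t)\|_2^2$ at scale $\theta$. On $c(t)$ write
\[
R^1=\sum_{m=0}^3\alpha_mi^m,\qquad\alpha_m=(\re(i^{-m}R^1))_++\beta_c(t)\chi,
\]
where $\beta_c\ge0$ is chosen so that $\sum_m\int_c\alpha_m=c_*\gamma_c^2/\pi$. The $\alpha_m$ have Lipschitz constants at most $\nu^{-C}$.

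Divide $[0,T]$ into intervals $J$ of length comparable to $s$, and the plane into squares $Q$ of side $s$. During $J$, the dipole of the cell $c$ visits each pair $(Q,m)$ with $Q\subset c$ and $\int_Q\alpha_m>0$, where $\alpha_m$ is evaluated at the start of $J$. It runs around the translate of $\mathcal E_m$ centered in $Q$ for the fraction $\pi(c_*\gamma_c^2)^{-1}\int_Q\alpha_m$ of $J$. These fractions add up to one. By (P), the dipole can pass from one ellipse to the next along a smooth path in $c\cap\{|b|>\theta/4\}$, of length at most $\theta^{-C}$ and curvature at most $C/r$. Its speed is at least $\theta/(2\pi d_0)$. So these passages and the incomplete laps take a fraction at most $d_0s^{-C}$ of $J$, and we shorten the visits accordingly.

Define
\[
S=R^1-\sum_c\frac{i\gamma_c^2}\pi e_c^2\,\eta_\sigma(\cdot-y_c).
\]
Let $\varpi_m$ be normalized arclength on $\mathcal E_m$, multiplied by $ie^2/c_*$. This complex measure has total mass $i^m$ and is supported in $B_{Cr}$. The mean of $S$ over $J$ equals
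\[
R^1-\sum_m\alpha_m*\varpi_m*\eta_\sigma+O(s\sigma^{-C}).
\]
Consequently, uniformly in $x$,
\begin{equation}\label{mean}
\Big|\frac1{|J|}\int_JS\,dt\Big|\le r\nu^{-C}.
\end{equation}

\emph{Step 4: the temporal corrector.}
We absorb the oscillating part of $S$ by slightly shaking the old configuration. Extend $S$ by zero outside $[0,T]$, and let $\varkappa$ be an even mollifier in time at scale $\tau$. By \eqref{mean},
\[
|\varkappa*_tS|\le r\nu^{-C}+s\tau^{-1}\sigma^{-C}\le r\nu^{-C}.
\]
The Dirac mass at $0$ minus $\varkappa$ equals $a''$, where $a$ is supported in $[-\tau,\tau]$, $|a|\le\tau$ and $|a'|\le1$. Set $H=-\G\re\partial^2(a*_tS)$. Then
\begin{equation}\label{H}
-\int_D\partial_t^2H\,\Delta\phi=-[S-\varkappa*_tS](\phi),\qquad\|\partial_t^jH\|_{C^6(\bar D)}\le\tau^{2-j}\sigma^{-C}\quad(j=0,1,2).
\end{equation}
For fixed $t$ let $Y_t^\xi$, $\xi\in\mathbb R$, be the flow of $\nabla^\perp H(t,\cdot)$, and let $Y_t=Y_t^1$. The area-preserving motion $t\mapsto Y_t$ has the stream function $\Upsilon=\int_0^1\partial_tH\circ Y_t^{-\xi}\,d\xi$. Hence
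\[
b^1=b\circ Y_t^{-1},\qquad w^1=w\circ Y_t^{-1},\qquad\Psi^1=\Psi\circ Y_t^{-1}+\Upsilon
\]
form a configuration, of complexity $d_0^{-C}$. By \eqref{H},
\[
\|\Psi^1-\Psi\|_{C^2(\bar D)}+\|\partial_t(\Psi^1-\Psi)-\partial_t^2H\|_\infty+\|w^1-w\|_1\le\tau\sigma^{-C}.
\]
So $\ez$, $\ek$ and the energy change by at most $\tau\sigma^{-C}$, and
\begin{equation}\label{shake}
\|\Df[\Psi^1]-\Df[\Psi]+[S-\varkappa*_tS]\|_*\le\tau\sigma^{-C}.
\end{equation}

\emph{Step 5: conclusion.}
Insert the dipoles into $(b^1,w^1,\Psi^1)$ by Lemma \ref{insert}. Their supports are disjoint. By \eqref{N0}, their cross terms with $\Psi^1$ in the defect and in the energy are at most $L^C\sigma^{1/2}$. Adding \eqref{split}, \eqref{dipole} and \eqref{shake}, we get
\[
\|\Df[\Psi']-[R^2]\|_*\le\theta.
\]
By Lemma \ref{korn}(ii) there is a stress with $\|R'\|_{4/3}\le2L$ and $\|R'\|_1\le L^C\theta^{1/4}$. Thus $\er'\le1/L$. By \eqref{dipE} and \eqref{dt}, $\ee'\le L^C\theta$. The halos of the dipoles have total $L^1$ norm at most $d_0\sigma^{-C}$, which gives the bound for $\ez'$. The bound for $\ek'$ was obtained in Step 4. Finally $\|w'-w^1\|_1=2\sum_c\gamma_c$.
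\end{proof}

\subsection{Proof of Theorem \ref{crit}}
Apply Lemmas \ref{step1}, \ref{step2} and \ref{step3} in this order. The result is an approximate solution $(b_1,w_1,\Psi_1)$ of complexity $L^K$, with $K$ absolute, whose four errors are at most $C/L$. The function $f=w_1-w$ satisfies the stated bounds.

Repeat this procedure, and put $L_n=L^{K^n}$. For $n\ge1$, the functions $w_{n+1}-w_n$ and $\zeta_n$ have $L^1$ norms at most $CL_{n-1}^{-1/2}$ and are bounded by $CL_{n-1}^{K^2}$. With $p_1=1+1/(4K^2)$, their $L^{p_1}$ norms are at most $CL_{n-1}^{-1/8}$. Hence $w_n$ and $-\Delta\Psi_n=w_n+\zeta_n$ converge in $C([0,T];L^{p_1})$ to the same limit $\omega$, and $g=\omega-w_1$ satisfies the stated bound.

By elliptic regularity and the Sobolev embedding, $\nabla^\perp\Psi_n\to\nabla^\perp\G\omega$ in $C([0,T];L^2)$. For smooth $\phi\in\mathcal T$ we have $|\Df[\Psi_n](\phi)|\le C\er_n^2\|\phi\|_{C^2}\to0$, which gives (a) of Definition \ref{cons}. By (A2), identity (b) holds for $w_n$ and $\nabla^\perp\Psi_n$, and it passes to the limit. Property (c) holds because $\ee_n\to0$. \qed

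\section{Steady flows near concentrated vortex patches}

From now on we work under the hypotheses of Theorem \ref{thmI}. Write $\bar\omega\in\Me$ as
\[
\bar\omega=\sum_i\omega_i,\qquad\omega_i=\lambda_i\mathbf 1_{U_i},\qquad\lambda_i=\frac{\kappa_i}{\pi\varepsilon^2},\qquad\bar\psi=\G\bar\omega.
\]
By \cite[Section 6]{W}, $U_i$ is a superlevel set of $\operatorname{sgn}(\kappa_i)\bar\psi$ in $B_{\bar r}(\bar x_i)$, its diameter is $O(\varepsilon)$, and its centroid $x_i$ tends to $\bar x_i$. All limits as $\varepsilon\to0$ are uniform over $\Me$.

\subsection{Nondegeneracy}
Results of the following kind are known for concentrated patches \cite{CGPY,LWZ,T}. We prove the version that we need.

Compare $\bar\omega$ with the element of $\mathcal K_\varepsilon$ formed by the disks $B_\varepsilon(x_i)$. All terms of the energy other than the logarithmic self-energies differ by $O(\varepsilon)$. Hence the self-energy of $(U_i-x_i)/\varepsilon$ tends to that of $B_1$. By the strict Riesz inequality \cite[\S3.9]{LL} and the bathtub principle, $\mathbf 1_{B_1}$ is the only maximizer of this energy among compactly supported, centered functions $0\le f\le1$ of integral $\pi$. So $(U_i-x_i)/\varepsilon\to B_1$ in measure. It follows that $\bar\psi(x_i+\varepsilon\,\cdot)$ converges in $C^1_{\rm loc}$, up to additive constants, to $\frac{\kappa_i}\pi N*\mathbf 1_{B_1}$.

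Use the area-preserving coordinates $I=\pi|x-x_i|^2$ and $\vartheta=\frac1{2\pi}\arg(x-x_i)$. Then $\partial U_i$ is a graph $I=\bar\xi_i(\vartheta)$, and
\begin{equation}\label{round}
\frac{\bar\xi_i}{\pi\varepsilon^2}\to1\text{ in }C^1,\qquad\frac{\partial_I\bar\psi}{\lambda_i}\to-\frac1{4\pi}\text{ on }\partial U_i,\qquad\mu_i:=\bar\psi|_{\partial U_i}=\frac{\kappa_i}{2\pi}\ln\frac1\varepsilon+O(1).
\end{equation}

\begin{lemma}\label{nondeg}
Let $\varepsilon$ be small. Let $q_i(\vartheta)$ be continuous with mean zero, let $m_i$ be the measure $\lambda_iq_i\,d\vartheta$ on $\partial U_i$, and let $m=\sum_im_i$. If $\G m+q_i\partial_I\bar\psi$ is constant on $\partial U_i$ for each $i$, then all $q_i$ vanish.
\end{lemma}

\begin{proof}
Suppose there are nontrivial solutions along a sequence $\varepsilon\to0$, normalized by $\max_i\|\lambda_iq_i\|_\infty=1$. Multiply the $i$-th equation by $\lambda_i$ times the outer normal, and integrate over $\partial U_i$. This gives
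\[
\int\omega_i\nabla\G m\,dx+\int\nabla\bar\psi\,dm_i=0.
\]
The terms in which $\nabla N$ couples $\omega_i$ with $m_i$ cancel, since $\nabla N$ is odd. With $G_{ij}=G$ for $j\ne i$ and $G_{ii}=-h$, we are left with
\[
\sum_j\iint\nabla_xG_{ij}(x,y)\big(\omega_i(x)\,dx\,dm_j(y)+dm_i(x)\,\omega_j(y)\,dy\big)=0.
\]
These kernels are smooth, each $m_j$ has total mass zero, and $\nabla_{x_i}W=-\sum_j\kappa_i\kappa_j\nabla_xG_{ij}$. Taylor expansion gives $\nabla^2W(\bar x_1,\dots,\bar x_k)\,\mathbf d=o(\varepsilon)$, where $\mathbf d_j=\kappa_j^{-1}\int(x-x_j)\,dm_j$. By nondegeneracy, $\mathbf d=o(\varepsilon)$.

Now rescale by $\varepsilon$. By \eqref{round} and the compactness of the logarithmic kernel, a subsequence of $\lambda_iq_i$ converges uniformly to a function $f_i$ of mean zero. The $f_i$ are not all zero, and
\[
\int_0^1N(e^{2\pi i\vartheta}-e^{2\pi i\vartheta'})f_i(\vartheta')\,d\vartheta'-\frac{f_i(\vartheta)}{4\pi}=\text{const}.
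\]
The integral operator multiplies the $n$-th Fourier mode by $1/(4\pi|n|)$. So $f_i$ contains only the modes $n=\pm1$. These vanish because $\mathbf d=o(\varepsilon)$, a contradiction.
\end{proof}

\subsection{A family of steady flows}
Fix a small $\varepsilon$ and $\bar\omega\in\Me$. Reflecting $D$ and changing the sign of the vorticity preserves conservative solutions. We may therefore assume $\kappa_1>0$. In case (i), by \eqref{round}, we may also number the vortices so that
\[
\lambda_2\ge\lambda_1>0,\qquad\mu_2\ge\mu_1.
\]
Write $\lambda=\lambda_1$. We choose a regular closed level curve $\Sigma_0$ of $\bar\psi$, disjoint from the patches and from $\overline{B_{\bar r}(\bar x_1)}$, at a level $\mu_0<\mu_1$. If some $\kappa_i$ is negative, take a curve just outside $U_i$. Otherwise take a curve near $\partial D$, where $\nabla\bar\psi\ne0$ by Hopf's lemma. In both cases all positive patches lie on one side of $\Sigma_0$.

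We shall remove area $s_1$ from the first patch, and place a ring of vorticity $\lambda$ and area $s_0$ near $\Sigma_0$. In case (i) we also coat the second patch with a layer of vorticity $\lambda$ and area $s_2$. In case (ii) there is no layer and $s_2=0$. Write $\s=(s_0,s_1,s_2)$.

To describe this, consider a list of curves indexed by $a$. It consists of the curves $\partial U_i$, two copies $0,0'$ of $\Sigma_0$ and, in case (i), a second copy $2'$ of $\partial U_2$. Assign to them the jumps $j_i=\lambda_i$, $j_0=-\lambda$ and $j_{0'}=\lambda$, except that in case (i) we set $j_2=\lambda_2-\lambda$ and $j_{2'}=\lambda$. Near $\Sigma_0$ use action-angle coordinates $(I,\vartheta)$ of $\bar\psi$, with $I$ the enclosed area. A continuous graph $I=\xi_a(\vartheta)$ near the $a$-th curve encloses a region $U(\xi_a)$ of area $\int\xi_a$. Put
\[
\omega_\xi=\sum_aj_a\mathbf 1_{U(\xi_a)}.
\]
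The unperturbed graphs $\bar\xi$ give $\omega_{\bar\xi}=\bar\omega$.

Prescribe the enclosed areas $A_a(\s)$ as follows. Decrease the area of curve $1$ by $s_1$, and increase that of curve $2'$ by $s_2$. Either increase the area of curve $0'$ or decrease that of curve $0$ by $s_0$, so that the ring grows towards $U_1$. Keep the other areas fixed.

\begin{proposition}\label{family}
For small $\s$ there are graphs $\xi(\s)$, of class $C^1$ in $\s$ with $\xi(0)=\bar\xi$, such that $\int\xi_a=A_a(\s)$ and $\psi_\s=\G\omega_{\xi(\s)}$ is constant on each graph. The flows $\omega_\s=\omega_{\xi(\s)}$ are steady.
\end{proposition}

\begin{proof}
Let $F_a(\xi)$ be the restriction of $\G\omega_\xi$ to the $a$-th graph. We use the uniform norm on graphs. The map $\xi\mapsto\G\omega_\xi$ is continuous into $C^1(\bar D)$. It is of class $C^1$ into $C(\bar D)$, because the logarithmic kernel is uniformly integrable along graphs. Hence $F$ is of class $C^1$, with
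\begin{equation}\label{DF}
DF_a(\xi)q=q_a\,\partial_I\G\omega_\xi+\G\Big(\sum_{a'}j_{a'}q_{a'}\,d\vartheta\Big).
\end{equation}
We solve the system $F_a(\xi)=\text{const}$, $\int\xi_a=A_a(\s)$, in which the constants are unknowns. Its linearization at $\bar\xi$ is a Fredholm operator of index zero, since $\partial_I\bar\psi\ne0$ and the second term in \eqref{DF} is compact.

Let $q$ belong to the kernel. On two copies $a,a'$ of one curve, $(q_a-q_{a'})\partial_I\bar\psi$ is constant, while $q_a-q_{a'}$ has mean zero. So $q_a=q_{a'}$. The contributions of $0$ and $0'$ therefore cancel, and Lemma \ref{nondeg} gives $q=0$ on the boundaries of the patches. Then $q_0\partial_I\bar\psi$ is constant, so $q_0=0$. The implicit function theorem now applies. The resulting flow is steady because its vorticity jumps only across streamlines.
\end{proof}

\begin{lemma}\label{energy}
In case (i) there are $s_*>0$ and an increasing $C^2$ function $\varsigma$ on $[0,s_*]$, with $\varsigma(0)=0$ and $\varsigma(s)\ge cs^2$ for some $c>0$, such that
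\[
E(\omega_\s)=E(\bar\omega)\qquad\text{for }\s=(\varsigma(s),\varsigma(s)+s,s).
\]
\end{lemma}

\begin{proof}
The derivative of $E(\omega_\xi)$ in the direction $q$ is $\sum_aj_a\int F_a(\xi)q_a$. Along the family it equals $\sum_aj_aF_a\,dA_a$, where the $F_a$ are numbers of class $C^1$ in $\s$. Hence the function $\mathcal E(s_0,s_2)=E(\omega_{(s_0,s_0+s_2,s_2)})$ is of class $C^2$, and at the origin
\[
\partial_{s_0}\mathcal E=\lambda(\mu_0-\mu_1)<0,\qquad\partial_{s_2}\mathcal E=\lambda(\mu_2-\mu_1)\ge0.
\]
So the level set of $\mathcal E$ through the origin is a $C^2$ graph $s_0=\varsigma(s_2)$. If $\mu_2>\mu_1$, then $\varsigma'(0)>0$ and we are done. If $\mu_2=\mu_1$, it suffices to prove $\partial_{s_2}^2\mathcal E(0,0)>0$.

When $s_0=0$ the curves $0$ and $0'$ coincide, and we omit them. Let $Q$ be the Hessian of $E(\omega_\xi)$ at $\bar\xi$, and let $\dot\xi$ be the derivative of $\xi(0,s,s)$ at $s=0$. Then $\partial_{s_2}^2\mathcal E(0,0)=Q(\dot\xi,\dot\xi)$.

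Suppose all components of $q$ have mean zero. Then $Q(\dot\xi,q)=0$, because each $DF_a\dot\xi$ is constant. Also $Q(q,q)\le0$. Indeed, since $0<\lambda\le\lambda_2$, the function $\omega_{\bar\xi+tq}$ is a convex combination of two elements of $\mathcal K_\varepsilon$, and $E$ is convex.

Let $q^*$ equal $-1$ on curve $1$, $1$ on curve $2'$ and $0$ elsewhere. All components of $q^*-\dot\xi$ have mean zero. By \eqref{round} and \eqref{DF},
\[
Q(\dot\xi,\dot\xi)\ge Q(q^*,q^*)=\lambda^2\Big(\frac1\pi\ln\frac1\varepsilon+O(1)\Big)>0.\qedhere
\]
\end{proof}

Let $\Lambda$ be a large integer. We call a family of functions or maps \emph{tame} if, for each $m$, its derivatives of order $m$ are bounded by $\Lambda^{C_m}$ for large $\Lambda$, with $C_m$ depending only on $m$. Constants depending on $D$, $\varepsilon$ and $\bar\omega$ are absorbed into $\Lambda$. Only finitely many orders $m$ will be used.

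\begin{lemma}\label{reg}
Restrict $\s$ to small values with $s_0\ge\Lambda^{-3}$ and, in case (i), $s_2\ge\Lambda^{-3}$. Then the $\xi_a$ are tame in $(\vartheta,\s)$. Moreover $\psi_\s$ is tame in $(x,\s)$ on the closure of each region bounded by the curves.
\end{lemma}

\begin{proof}
The $\psi_\s$ are bounded in $C^{1,1/2}$, and their gradients are bounded below near the curves. So the curves are uniformly of class $C^{1,1/2}$. They are level curves, and their mutual distances are at least $\Lambda^{-C}$.

We use two classical facts. A single layer potential on a $C^{m,1/2}$ curve, with density in $C^{m-1,1/2}$, is of class $C^{m,1/2}$ up to the curve from either side. Its trace depends smoothly on the curve and the density in these spaces; see \cite{LR}. Now $\nabla(N*\mathbf 1_U)$ is a single layer potential whose density is the normal of $\partial U$. Thus $C^{m,1/2}$ bounds for the curves give one-sided $C^{m+1,1/2}$ bounds for $\psi_\s$, and hence $C^{m+1,1/2}$ bounds for the curves. Each step costs at most a power of $\Lambda$.

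Likewise $F$ is smooth on $C^{m,1/2}$ near $\xi(\s)$, with derivatives bounded by powers of $\Lambda$. The inverse of the linearized system is uniformly bounded in the uniform norm. Since the second term of \eqref{DF} gains a derivative, this inverse is bounded by a power of $\Lambda$ in $C^{m,1/2}$. Differentiating the system repeatedly in $\s$ gives the remaining bounds.
\end{proof}

\section{Proof of Theorem \ref{thmI}}

We construct an approximate solution that follows the family $\omega_\s$ along the curve
\[
\mathcal C:\quad\s=(\varsigma(s),\varsigma(s)+s,s)\ \text{ in case (i)},\qquad\s=(s,s,0)\ \text{ in case (ii)},
\]
where $1/\Lambda\le s\le s_*$ and $s_*$ is small and fixed. Choose $1/\Lambda\ggg\ell\ggg\sigma$.

\subsection{Bands, tiles and cores}
Let $S_0$ be the ring, $S_1$ an outer annular part of the first patch, and $S_2$ the layer in case (i). Each $S_j$ has vorticity $\lambda$ and is foliated by level curves of $\psi_\s$. Let $V_0$ be the component of $\{\omega_\s=0\}$ adjacent to the first patch. Each $S_j$ has one side on $\partial V_0$, which we call its \emph{free side}.

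On $S_j$ use action-angle coordinates $(I,\vartheta)$ of $\psi_\s$. Up to sign and a constant independent of $\s$, $I$ is the enclosed area. We let $I$ increase towards the free side, and vanish there at the initial point of $\mathcal C$. The flow of $\psi_\s$ is $\dot I=0$, $\dot\vartheta=\Omega_\s(I)$. By Lemma \ref{reg} the coordinates and $\Omega_\s$ are tame. Extending $\psi_\s|_{S_j}$ smoothly, we extend the coordinates to a distance $\Lambda^{-C}$ beyond the free side.

A \emph{band} is a set $\{n\ell<I<(n+1)\ell\}$ with $n\in\mathbb Z$. We shall empty the bands of $S_1$ one after another, starting from the free side. The content of each goes to the next unused band of $S_0$ or $S_2$, starting from $I=0$. Since $s_0$ and $s_2$ are nondecreasing along $\mathcal C$, the destinations can be chosen so that $\s$ stays within $C\ell$ of $\mathcal C$. This takes $O(1/\ell)$ \emph{transfers}. During a transfer $\s$ is fixed, and the band being emptied and the band being filled are the outermost bands of their annuli.

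A band consists of $1/\ell$ coordinate squares of side $\ell$. The model \emph{tile} is a rounded square inside such a square. It lies at distance $\ell/\Lambda$ from the sides and has area at least $(1-C/\Lambda)\ell^2$. After scaling by $1/\ell$, its boundary is tame.

Inside each patch we also fix a \emph{core}, bounded by a level curve of $\psi_\s$ whose enclosed area does not depend on $\s$. For $i\ne1$ this area is $\pi\varepsilon^2-1/\Lambda$. For $i=1$ it is $1/\Lambda$ less than the area inside the last band to be emptied.

The function $w$ will equal $\lambda_i$ on the $i$-th core, $\lambda$ on the tiles, and $0$ elsewhere. So the cells are the cores, $O(\ell^{-2})$ tiles, and one outer cell $c_0$.

\subsection{The motion}
Let $\psi^\sigma_\s=\G(\omega_\s*\eta_\sigma)$. By the mean value property, $\nabla\psi^\sigma_\s=\nabla\psi_\s$ at distance more than $\sigma$ from the jumps of $\omega_\s$. Everywhere, $|\nabla(\psi^\sigma_\s-\psi_\s)|\le C\sigma$. Hence, for fixed $\s$,
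\begin{equation}\label{base}
\|\Df[\psi^\sigma_\s]\|_*\le C\sigma.
\end{equation}

\emph{Between transfers.}
We change $\s$ smoothly, with $|\dot\s|+|\ddot\s|\le\sigma$, so that the emptied band disappears from $S_1$ and the next band to be filled appears. The core boundaries and the curves $I=\text{const}$ enclose fixed areas. So there is a tame, compactly supported function $\mathbf H_\s$ such that $\dot\s\cdot\mathbf H_\s$ is a stream function for the motion of the core boundaries and of the coordinates on the bands. We take
\[
\Psi=\psi^\sigma_\s+\dot\s\cdot\mathbf H_\s.
\]
The tiles then move according to $\dot I=0$, $\dot\vartheta=\Omega_\s(I)$.

\emph{During a transfer.}
We prescribe the motion of the squares that contain the $1/\ell$ tiles being transferred. In each of the two bands involved, let $\bar\Omega$ be the value of $\Omega_\s$ at the middle of the band.
\begin{enumerate}
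\item In one unit of time, the angular velocity of the squares is changed smoothly from $\Omega_\s(I)$ to $\bar\Omega$. At the end they are exact coordinate squares, each containing a model tile.
\item The squares of both bands rotate rigidly in $\vartheta$, with their respective speeds $\bar\Omega$. One after another, each occupied square of $S_1$ slides out through the free side, crosses $V_0$, and slides into a vacant place of the receiving band. Each journey takes one unit of time.
\item In one unit of time, the angular velocity in the receiving band is changed smoothly from $\bar\Omega$ to $\Omega_\s(I)$.
\end{enumerate}
Each square moves by a tame family of area-preserving embeddings. For the crossing of $V_0$, we deform the coordinate map to its linearization by rescaling, translate it along a path in $V_0$, and join the two linear parts in $SL_2(\mathbb R)$.

Before and after its own transfer, a square is carried by $\dot I=0$, $\dot\vartheta=\Omega_\s(I)$. In particular its initial position is found by solving this equation backwards. It stays in its band, so the squares never overlap.

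We now define $\Psi$ during a transfer. Let $P=P(t)$ be one of the tiles being transferred. Let $H_P$ be the stream function of the motion of its square, normalized to equal $\psi^\sigma_\s$ at the center. Solve
\[
-\Delta v_P=\lambda+\Delta H_P\ \text{ in }P,\qquad v_P=0\ \text{ on }\partial P.
\]
Pull this problem back to the model square and scale by $1/\ell$. Schauder estimates, applied also to the time derivatives, show that $\ell^{-2}v_P$ is tame in these variables. Extend it to the square by a fixed linear extension operator. Let $\chi_P$ be a cutoff that equals $1$ near $\bar P$, is supported in the square, and is tame in the same variables. Put
\[
\varphi_P=\chi_P(H_P+v_P-\psi^\sigma_\s),\qquad\varphi=\sum_P\varphi_P-\beta_0\sum_P\int_D\varphi_P,\qquad\Psi=\psi^\sigma_\s+\varphi.
\]
Here $\beta_0$ is a fixed bump function of integral one, supported in a part of $V_0$ that the squares avoid.

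By construction $\Psi=H_P$ on $\partial P$, so each tile moves with the fluid. Moreover
\begin{equation}\label{exact}
-\Delta\Psi=\lambda\ \text{ in }P,\qquad\int_D\varphi=0.
\end{equation}
The function $\varphi$ vanishes near the beginning and the end of the transfer, and near the cores and all other tiles. For a square in a band, the prescribed velocity differs from $\nabla^\perp\psi_\s$ by at most $\Lambda^C\ell$. Therefore
\[
|\nabla\varphi_P|+|\partial_t\varphi_P|+\ell|\Delta\varphi_P|\le
\begin{cases}
\Lambda^C\ell&\text{if the square is in a band},\\
\Lambda^C&\text{for the one travelling square}.
\end{cases}
\]
Summing over the squares gives
\begin{equation}\label{phi}
\big\||\partial_t\varphi|+|\nabla\varphi|+|\nabla\varphi|^2\big\|_{4/3}+\|\Delta\varphi\|_1\le\Lambda^C\ell.
\end{equation}

The total time is $T\le C(\ell^{-2}+\sigma^{-1})$. Outside its transfer, a square is deformed by the shear $\vartheta\mapsto\vartheta+\int\Omega_{\s(t)}(I)\,dt$, whose derivatives are bounded by powers of $\Lambda$ and $T$. Take a defining function for the model tile that equals $1$ near the sides of the square, and transport it with each square. Let $b$ be the product of these functions with defining functions for the cores and for $D$. Then $(b,w,\Psi)$ is a configuration of complexity $L=\Lambda^C$.

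\subsection{The errors}

\begin{proposition}\label{errors}
The stress can be chosen so that $\ez+\er+\ek\le C/\Lambda$. Moreover $\ee\le\Lambda^{-2}$ in case (i), and $\ee\le C$ in case (ii).
\end{proposition}

\begin{proof}
On the tiles and cores, $\zeta$ vanishes during transfers and is at most $\Lambda^C\sigma$ between them. The part of $\{\omega_\s\ne0\}$ not covered by tiles and cores has area $O(1/\Lambda)$. With \eqref{phi}, this gives $\ez\le C/\Lambda$. The circulations around the tiles and cores oscillate by at most $\Lambda^C\sigma$. The circulation around $\partial D$ oscillates by $O(\ell)$, since $s_1=s_0+s_2+O(\ell)$. Hence $\ek\le1/\Lambda$. The energy is $E(\omega_\s)+O(\Lambda^C\ell)$, so Lemma \ref{energy} gives the bounds for $\ee$.

It remains to choose the stress. Between transfers, $\|\Df[\Psi]\|_*\le\Lambda^C\sigma$ by \eqref{pert} and \eqref{base}, and we use Lemma \ref{korn}(ii). During a transfer the defect is larger. Since there are many tiles, we must place most of the stress in $c_0$.

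Let $V$ be the domain obtained by adding to $V_0$ the two bands involved in the transfer. These domains are uniformly Lipschitz. The function $\varphi$ is supported in $V$, and $V$ lies in $c_0$ apart from the closed tiles $\bar P$ being transferred. By \eqref{defect} and \eqref{phi}, the functional $\mathcal L=\Df[\Psi]-\Df[\psi^\sigma_\s]$ has the form
\[
\mathcal L(\phi)=\int_VA:\nabla^2\phi,\qquad\|A\|_{4/3}\le\Lambda^C\ell.
\]
This integral vanishes for affine $\phi$. It also vanishes for $\phi=|x|^2$, because $\nabla\nabla^\perp|x|^2$ is antisymmetric and $\int\partial_t\varphi=0$ by \eqref{exact}. Lemma \ref{korn}(i) gives
\begin{equation}\label{LV}
|\mathcal L(\phi)|\le\Lambda^C\ell\,\|\partial^2\phi\|_{L^4(V)}.
\end{equation}

Let $\phi\in\mathcal T$. Each tile $P$ is surrounded, within its square, by a collar $P'\subset c_0$ of width $\ell\Lambda^{-C}$. Scale by $1/\ell$. The collar is then a chain of at most $\Lambda^C$ overlapping pieces, which are uniformly Lipschitz at their own scale. So its constant in Lemma \ref{korn}(i) is at most $\Lambda^C$. Subtract from $\phi$ the polynomial given by that lemma, extend the difference from $P'$ into $P$, and add the polynomial back. Doing this for every $P$, we obtain $\tilde\phi\in\mathcal T$, equal to $\phi$ outside these tiles, with
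\[
\|\partial^2\tilde\phi\|_{L^4(P)}\le\Lambda^C\|\partial^2\phi\|_{L^4(P')}.
\]
The vorticity is constant in each tile by \eqref{exact}. So the second expression in \eqref{defect} shows that $\Df[\Psi](\phi-\tilde\phi)=0$. Applying \eqref{LV}, \eqref{base} and Lemma \ref{korn}(ii) to $\tilde\phi$, we obtain
\[
|\Df[\Psi](\phi)|\le\Lambda^C\ell\,\|\partial^2\phi\|_{L^4(c_0)}+\Lambda^C\sigma\|\partial^2\phi\|_{L^4(D)}.
\]
By the Hahn--Banach theorem, $\Df[\Psi]=[R'+R'']$, where $R'$ vanishes outside $c_0$, $\|R'\|_{4/3}\le\Lambda^C\ell$ and $\|R''\|_{4/3}\le\Lambda^C\sigma$. Hence
\[
\er\le\Lambda^C\big(\ell^{1/2}+\ell^{-2}\sigma^{1/2}\big)\le1/\Lambda.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmI}]
By Remark \ref{disk}, $D$ is not a disk. Let $\omega=w+f+g$ be the conservative solution given by Theorem \ref{crit}, and let $\Lambda\to\infty$. Then $g\to0$ in $L^{p_1}$, uniformly in time. The functions $w(0)$ are uniformly bounded, and $\|w(0)-\bar\omega\|_1\le C/\Lambda$. Moreover $\|f\|_\infty\le\Lambda^{C_1}$ for an absolute constant $C_1$. Put
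\[
p_0=\min\{p_1,\,1+1/C_1\}.
\]

In case (i), Proposition \ref{errors} gives $\|f\|_1\le C/\Lambda$. So for $1<p<p_0$,
\[
\|f\|_p^p\le C\Lambda^{-1+C_1(p-1)}\to0.
\]
In case (ii) it gives $\|f\|_1\le m:=C(\ln\Lambda)^{-1/2}$. So for $0\le\alpha<1/2$,
\[
\|f\|_{L(\ln L)^\alpha}\le m\ln^\alpha\big(e+\|f\|_\infty/m\big)\le C(\ln\Lambda)^{\alpha-1/2}\to0.
\]
In both cases $\omega(0)\to\bar\omega$ in $X$, and $\|\omega(T)-w(T)\|_1\to0$.

At time $T$, the only part of $w$ left in $B_{\bar r}(\bar x_1)$ is the first core. Its area is at most $\pi\varepsilon^2-s_*+o(1)$. Every element of $\Me$ has integral $\lambda\pi\varepsilon^2$ over this disk. Therefore
\[
\liminf_{\Lambda\to\infty}\dist_{L^1}(\omega(T),\Me)\ge\lambda s_*>0.\qedhere
\]
\end{proof}

\end{document}
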